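\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,pifont}
\usepackage{hyperref}

\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemm}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[teor]{Notation}
\newtheorem{rema}[teor]{Remark}

\newcommand{\Sorg}{\mathbb{S}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\lex}{\mathsf{lex}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{\,{\upharpoonright}\,}

\title{A short proof of the hereditary D property\\ of the countable power of the Sorgenfrey line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}
\maketitle

\begin{abstract}
We give a short elementary proof of M.\,Patrakeev's theorem that the countable power of the Sorgenfrey line is a D-space. The proof uses neither reverse induction nor induction on dimension. It works for every subspace of this power, and so completes the answer to a question asked by E.\,K.\,van Douwen and W.\,F.\,Pfeffer in 1979.
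\end{abstract}

\section{Introduction}

A \emph{neighbourhood assignment} for a topological space $X$ is a function $\varphi$ that takes each point $p\in X$ to an open set $\varphi(p)\ni p$. Following van Douwen and Pfeffer~\cite{vDP}, we call $X$ a \emph{D-space} iff for each such $\varphi$ some closed discrete set $D\subseteq X$ satisfies $X=\bigcup_{p\in D}\varphi(p)$. The relations between this notion and covering properties are surveyed in~\cite{Gru}. Recently B.\,Tsaban~\cite{Tsa} constructed, under the Continuum Hypothesis, a regular hereditarily Lindel\"of space that is not a D-space.

Finite powers of the Sorgenfrey line\footnote{That is, the set of reals in which the intervals $[a,b)$ are the basic open sets.} are D-spaces~\cite{vDP}. Van Douwen and Pfeffer asked whether the same holds for their subspaces, for the countable power, and for its subspaces; all these spaces are subparacompact~\cite{Lut}. P.\,de Caux~\cite{dC} settled the case of subspaces of finite powers in 1981, and Patrakeev~\cite{Pat} settled the case of the countable power in 2020. His proof, the only one we know of, combines a principle of reverse induction with an induction on dimension and a detailed study of the boundary of a union of cones.

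Here we prove that every subspace of the countable power is a D-space, see Theorem~\ref{teo.main}. This contains the theorems of de Caux and Patrakeev and, to our knowledge, is new for arbitrary subspaces. The proof is self-contained. Two things make it short. First, we do not keep the whole set of chosen points closed discrete during the construction: it is enough that, for each $n$, the points used with neighbourhoods of level $n$ form a closed discrete set. Second, one selection lemma (Lemma~\ref{lem.select}) replaces the study of boundaries. If the set it selects has an accumulation point, we choose that point, remove its neighbourhood, and try again.

Several ingredients come from earlier work. Minimal points in the coordinatewise order are used in~\cite{vDP}. From~\cite{Pat}, which in turn credits several ideas to~\cite{dC}, we take the passage to $[0,1)$, the sorting of points by the size of their neighbourhoods, and the use of monotone subsequences. A transfinite removal of obstructions, a choice of nearly minimal points, and a choice of a predecessor that differs from a given point in as many coordinates as possible also appear there, in Sections~5 and~7. The level-by-level argument in the proof of Theorem~\ref{teo.main} is a variant of the usual proof that metrizable spaces are D-spaces; compare~\cite{BW} and~\cite[Section~3]{Pat}. Dyadic neighbourhoods and the choice of a lexicographically least cell are standard devices.

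\section{Dyadic neighbourhoods}

Let $\Sorg$ be the subspace $[0,1)$ of the Sorgenfrey line. It is homeomorphic to the whole line, since both are topological sums of $\aleph_0$ intervals of the form $[a,b)$.

Throughout the paper $X$ is a fixed subspace of $\Sorg^\omega$, and \emph{all topological notions refer to $X$}. A set is closed discrete iff it has no accumulation point, so subsets and finite unions of closed discrete sets are closed discrete. We write $p_i$ for the $i$-th coordinate of a point $p$, $p\res n$ for $\la p_i\ra_{i<n}$, and $\leqslant_\lex$ for the lexicographic order on tuples of equal length. Superscripts on points and sets are indices.

\begin{nota}
Suppose that $n\in\omega$, $p,q\in X$, and $Y\subseteq X$. Then:
\begin{itemize}
\item[\ding{46}] $\cell_n(p)\coloneqq\big\la\lfloor 2^np_i\rfloor\big\ra_{i<n}$.
\item[\ding{46}] $p\sqsubseteq_n q\quad{:}{\longleftrightarrow}\quad\cell_n(p)=\cell_n(q)$ and $p_i\leqslant q_i$ for all $i<n$.
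\item[\ding{46}] $U_n(p)\coloneqq\{q\in X:p\sqsubseteq_n q\}$.
\item[\ding{46}] $U_n\la Y\ra\coloneqq\bigcup_{p\in Y}U_n(p)$.
\end{itemize}
\end{nota}

\noindent
The function $\cell_n$ takes finitely many values, and the relation $\sqsubseteq_n$ is reflexive and transitive.

\begin{rema}\label{rem.basic}
Suppose that $m\in\omega$ and $p\in X$. Then:
\begin{itemize}
\item[a.] The sets $U_0(p)\supseteq U_1(p)\supseteq\dots$ are open and form a local base at $p$.
\item[b.] If $q\in U_m(p)$ and $n\geqslant m$, then $U_n(q)\subseteq U_m(p)$.
\item[c.] Every convergent sequence has a subsequence $\la q^j\ra_{j\in\omega}$ such that $q^l\sqsubseteq_m q^j$ whenever $l>j$.
\item[d.] If no two distinct points of a set are $\sqsubseteq_m$-comparable, then this set is closed discrete.
\end{itemize}
\end{rema}

\begin{proof}
Part (a) holds because $U_n(p)$ is given by the inequalities $p_i\leqslant q_i<2^{-n}(\lfloor 2^np_i\rfloor+1)$ for $i<n$. Part (b) follows from (a) and transitivity. For (c), let $r$ be the limit and discard the finitely many terms outside $U_m(r)$. The remaining terms have the same value of $\cell_m$. For each $i<m$ their $i$-th coordinates are at least $r_i$ and tend to $r_i$, so they are nonincreasing along a subsequence; pass to such subsequences for $i=0,\dots,m-1$ in turn. Part (d) follows from (c), since $X$ is first countable.
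\end{proof}

\section{Hereditary D property of the countable power}

\begin{teor}\label{teo.main}
Every subspace of the countable power of the Sorgenfrey line is a D-space. In particular, so is the countable power itself.
\end{teor}

We derive the theorem from the following proposition, whose proof is given in Section~\ref{sect.prop}.

\begin{prop}\label{prop.main}
Suppose that $X_0\subseteq X_1\subseteq\dots$ are sets with union $X$, and let $m\in\omega$. Then there are closed discrete sets $E_{m,n}$, for $n\geqslant m$, such that
\begin{itemize}
\item[\ding{40}] $E_{m,n}\subseteq X_n$ for all $n\geqslant m$,\quad and
\item[\ding{40}] $X_m\subseteq\bigcup_{n\geqslant m}U_n\la E_{m,n}\ra$.
\end{itemize}
\end{prop}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{teo.main}}}]
Let $\varphi$ be a neighbourhood assignment for $X$. By Remark~\ref{rem.basic}(a), Proposition~\ref{prop.main} applies to the sets
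\[
X_n\coloneqq\{p\in X:U_n(p)\subseteq\varphi(p)\}.
\]
Apply it for every $m$ and put $E_n\coloneqq\bigcup_{m\leqslant n}E_{m,n}$. Each $E_n$ is a closed discrete set contained in $X_n$, and $X=\bigcup_{n\in\omega}U_n\la E_n\ra$. Now put
\[
D_n\coloneqq E_n\setminus\bigcup_{j<n}U_j\la E_j\ra
\qquad\text{and}\qquad
D\coloneqq\bigcup_{n\in\omega}D_n.
\]

Given $x\in X$, take the least $n$ such that $x\in U_n(p)$ for some $p\in E_n$, and fix such a $p$. Then $p\in D_n$: otherwise $p\in U_j\la E_j\ra$ for some $j<n$, and Remark~\ref{rem.basic}(b) gives $x\in U_j\la E_j\ra$, contrary to the choice of $n$. Thus $p\in D$ and $x\in U_n(p)\subseteq\varphi(p)$. Moreover, the neighbourhood $U_n(p)$ of $x$ misses $D_l$ for all $l>n$, and $D_0\cup\dots\cup D_n$ is closed discrete, so $x$ is not an accumulation point of $D$. Since $x$ was arbitrary, $D$ is closed discrete and $X=\bigcup_{p\in D}\varphi(p)$.
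\end{proof}

\section{Proof of Proposition~\ref{prop.main}}\label{sect.prop}

We use one lemma, whose proof is given in Section~\ref{sect.lemma}.

\begin{lemm}\label{lem.select}
Suppose that $m\in\omega$ and $T\subseteq X$. Then there are closed discrete sets $A_k\subseteq T$, for $k\in\omega$, such that
\begin{itemize}
\item[\textup{a.}] $T\subseteq U_m\big\la\bigcup_{k\in\omega}A_k\big\ra$,\quad and
\item[\textup{b.}] if $a\in A_k$, $t\in T$, and $t\sqsubseteq_m a$, then $\cell_k(a)\leqslant_\lex\cell_k(t)$.
\end{itemize}
\end{lemm}

\begin{proof}[\textup{\textbf{Proof of Proposition~\ref{prop.main}}}]
We choose points $p^\alpha\in X$ and natural numbers $n_\alpha>m$ by recursion on the ordinal $\alpha$. At step $\alpha$, apply Lemma~\ref{lem.select} to $m$ and
\[
T_\alpha\coloneqq X_m\setminus\bigcup_{\beta<\alpha}U_{n_\beta}(p^\beta)
\]
to get sets $A^\alpha_k\subseteq T_\alpha$, and put $A^\alpha\coloneqq\bigcup_{k\in\omega}A^\alpha_k$. If $A^\alpha$ is closed discrete, stop. Otherwise let $p^\alpha$ be any accumulation point of $A^\alpha$, and take $n_\alpha>m$ with $p^\alpha\in X_{n_\alpha}$.

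In the latter case $U_{n_\alpha}(p^\alpha)$ meets $T_\alpha$, so $T_{\alpha+1}\subsetneq T_\alpha$. Hence the recursion stops at some step $\gamma$. Put
\[
E_{m,m}\coloneqq A^\gamma
\qquad\text{and}\qquad
E_{m,n}\coloneqq\{p^\alpha:\alpha<\gamma,\ n_\alpha=n\}\quad\text{for }n>m.
\]
Then $E_{m,n}\subseteq X_n$ for all $n\geqslant m$. The set $U_m\la E_{m,m}\ra$ contains $T_\gamma$ by Lemma~\ref{lem.select}(a), and the sets $U_n\la E_{m,n}\ra$ with $n>m$ cover $X_m\setminus T_\gamma$. The set $E_{m,m}$ is closed discrete by the choice of $\gamma$. So we only have to check that $E_{m,n}$ is closed discrete for $n>m$.

If $\beta<\alpha<\gamma$, then the open set $U_{n_\beta}(p^\beta)$ misses $T_\alpha$, so it does not contain $p^\alpha$. Hence distinct points of $E_{m,n}$ have distinct restrictions to $n$.

Assume that $r$ is an accumulation point of $E_{m,n}$, and let $j\geqslant n$. The set $E_{m,n}\cap U_j(r)$ is infinite, so it contains a point $p=p^{\alpha_j}$ with $p\res n\neq r\res n$. Then $r_i<p_i$ for some $i<n$. Since $p$ is an accumulation point of $A^{\alpha_j}$ and each $A^{\alpha_j}_k$ is closed discrete, $U_j(p)$ meets $A^{\alpha_j}_k$ for infinitely many $k$. So we can choose $k_j\geqslant n$ and a point $a^j$ such that
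\[
2^{-k_j}\leqslant p_i-r_i
\qquad\text{and}\qquad
a^j\in A^{\alpha_j}_{k_j}\cap U_j(p).
\]
We have $r\sqsubseteq_j p\sqsubseteq_j a^j$. Therefore each of the first $n$ entries of $\cell_{k_j}(r)$ is at most the corresponding entry of $\cell_{k_j}(a^j)$, and the inequality is strict at $i$. Thus, for all $j\geqslant n$,
\begin{itemize}
\item[1.] $a^j\in U_j(r)$,\quad and
\item[2.] $\cell_{k_j}(r)<_\lex\cell_{k_j}(a^j)$.
\end{itemize}

By (1), the points $a^j$ converge to $r$. By Remark~\ref{rem.basic}(c), there is an infinite set $J$ of indices such that $a^l\sqsubseteq_m a^j$ for all $l>j$ in $J$. Take $j\in J$ for which the ordinal $\alpha_j$ is least, and take $l\in J$ greater than both $j$ and $k_j$. Then $a^l\in T_{\alpha_l}\subseteq T_{\alpha_j}$ and $a^l\sqsubseteq_m a^j$. Also $a^l\in U_l(r)\subseteq U_{k_j}(r)$ by (1). Now Lemma~\ref{lem.select}(b) for the set $T_{\alpha_j}$ gives
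\[
\cell_{k_j}(a^j)\leqslant_\lex\cell_{k_j}(a^l)=\cell_{k_j}(r),
\]
which contradicts (2).
\end{proof}

\section{Proof of Lemma~\ref{lem.select}}\label{sect.lemma}

\begin{proof}[\textup{\textbf{Proof of Lemma~\ref{lem.select}}}]
The values of $\cell_m$ split $T$ into finitely many parts, and points from different parts are $\sqsubseteq_m$-incomparable. We can treat the parts separately and, for each $k$, take the union of the resulting sets $A_k$. So assume that $\cell_m$ is constant on $T$. For $s,t\in T$, the relation $s\sqsubseteq_m t$ then just says that $s_i\leqslant t_i$ for all $i<m$.

Let $\la z^k\ra_{k\in\omega}$ list $\mathbb{Q}^m$, possibly with repetitions. Order $\mathbb{R}^m$ coordinatewise and define $f_k\colon T\to\mathbb{R}^m$ by
\[
f_k(t)\coloneqq\big\la\max\{t_i,z^k_i\}\big\ra_{i<m}.
\]
For each minimal element $v$ of the image $f_k[T]$, choose one point $a\in f_k^{-1}(v)$ with $\cell_k(a)$ lexicographically least; this is possible because $\cell_k$ takes finitely many values. Let $A_k$ be the set of chosen points.

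Suppose that $a\in A_k$, $t\in T$, and $t\sqsubseteq_m a$. Then $f_k(t)\leqslant f_k(a)$, so $f_k(t)=f_k(a)$ by minimality, and (b) follows from the choice of $a$. If in addition $t\in A_k$, then $t=a$. Hence $A_k$ is closed discrete by Remark~\ref{rem.basic}(d).

To prove (a), let $t\in T$. Among the points $s\in T$ with $s\sqsubseteq_m t$, take one for which the set $I\coloneqq\{i<m:s_i<t_i\}$ is maximal under inclusion. Choose $k$ such that
\[
z^k_i<t_i\ \text{ for all }i<m
\qquad\text{and}\qquad
s_i\leqslant z^k_i\ \text{ for all }i\in I.
\]
Put $v\coloneqq f_k(s)$, so that $v_i=z^k_i$ for $i\in I$ and $v_i=t_i$ for all other $i<m$.

Suppose that $u\in T$ and $f_k(u)\leqslant v$. Then $u\sqsubseteq_m t$, and $u_i\leqslant z^k_i<t_i$ for all $i\in I$. By the maximality of $I$, we have $u_i=t_i$ for all other $i<m$, so $f_k(u)=v$. Thus $v$ is minimal in $f_k[T]$, and there is $a\in A_k$ with $f_k(a)=v$. We have $a_i\leqslant v_i\leqslant t_i$ for all $i<m$, so $t\in U_m(a)$.
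\end{proof}

\end{document}
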